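\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Law}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Uniqueness in law for degenerate RBM in an orthant]{Uniqueness in law for degenerate reflected Brownian motion in an orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Taylor and Williams, a reflected Brownian motion in an orthant with positive definite covariance is unique in law for every drift and every completely-$\mathcal S$ reflection matrix. We determine, in every dimension, which singular covariance matrices with positive diagonal have the same property. They are exactly those whose kernel contains no vector with precisely one negative coordinate. In particular, a suitable noise of rank three is enough in any dimension. In the quadrant, the result confirms a suggestion of Petit on uniqueness in law. We also prove that the joint law of the noise and the local times at a fixed time is H\"older continuous, in total variation, with respect to the starting point.
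\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Context}
A semimartingale reflecting Brownian motion (SRBM) in $\R_+^d$ is specified by a covariance matrix $\Sigma$, a drift $\mu$ and a reflection matrix $R$. Any study of its stationary distribution, Green's functions or Martin boundary presupposes that these data determine a process. Two general results guarantee this.
\begin{itemize}
\item If $R$ has unit diagonal and $|\mathrm{Id}-R|$ has spectral radius less than one, the deterministic Skorokhod problem is well posed \cite{HR,DI}. The matrix $\Sigma$ is then arbitrary.
\item If $\Sigma$ is positive definite, Taylor and Williams \cite{TW} proved existence and uniqueness in law for every completely-$\mathcal S$ matrix $R$. This condition on $R$ is necessary \cite{RW}. See \cite{DW} for convex polyhedra.
\end{itemize}
The second result is the one that identifies heavy traffic limits of multiclass networks \cite{W}. There the uniqueness is produced by the noise. The deterministic problem may have several solutions \cite{BEK}, and pathwise uniqueness may fail even with Brownian input \cite{BB}.

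Singular covariance matrices occur when there are fewer sources of noise than constraints. In the quadrant they describe the gaps of degenerate three-particle systems \cite{IK}, whose invariant measures are computed in \cite{FIKR,DFF}. Petit \cite{P} found the Green's function asymptotics and the Martin boundary in a transient regime; see also the survey \cite{F}. He constructs the process pathwise, and suggests in \cite[Section 2]{P} that existence and uniqueness in law may extend to general $\mathcal S$-matrices. Beyond the reach of the deterministic theory, the closest result known to us concerns doubly perturbed Brownian motion, which is even pathwise unique \cite{PW,CD,Da}. It corresponds to $d=2$, correlation $-1$, zero drift and outward reflections.

In this article we answer the question behind this suggestion in every dimension: \emph{how much noise does the theorem of Taylor and Williams need?}

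As in \cite{BP,KW,TW}, the main task is to understand the excursions from the vertex, and as in \cite{TW} we use induction on the dimension. Those works rely on elliptic regularity. This is not available here, since in the interior the noise acts only along the range of $\Sigma$. We use instead the smoothing created by the local times. It leads to an inequality of Doeblin--Fortet type \cite{DF}, close in spirit to the asymptotic strong Feller property of \cite{HM}, and then to a Harnack inequality for the probability of escaping from the vertex. The combination of such an inequality with a minorisation is a known way to control killed chains \cite{CV}. It was applied to non-degenerate reflecting diffusions in \cite{CK}.

\subsection*{Main results}
\subsubsection*{The process and the assumptions}
Write $\Sigma=AA^T$, where $A$ is a $d\times k$ matrix with rows $a_1,\dots,a_d$. We study the equation
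\begin{equation}\label{eq}
Z_t=z+\mu t+AB_t+RL_t\in\R_+^d,\qquad \int_0^\infty Z^j_t\,dL^j_t=0\quad(1\le j\le d),
\end{equation}
where $B$ is a Brownian motion in $\R^k$ and $L$ is non-decreasing (see Definition \ref{def}). Inequalities between vectors are understood coordinatewise. Throughout, $R$ is \emph{completely-$\mathcal S$}: for each principal submatrix $R_I$ there is $\ell>0$ with $R_I\ell>0$. The condition on the noise is
\begin{equation}\label{PI}
\text{no vector of $\ker\Sigma$ has exactly one negative coordinate.}
\end{equation}
It says that no $a_j$ is a non-negative combination of the other rows. By Farkas' lemma, it is equivalent to the existence of $w_1,\dots,w_d\in\R^k$ with
\begin{equation}\label{w}
a_j\cdot w_j<0,\qquad a_i\cdot w_j\ge0\quad(i\ne j).
\end{equation}
Thus the noise can drive the process to any given face without bringing it closer to the others.

\subsubsection*{Well-posedness}
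\begin{theorem}[Characterisation of uniqueness in law]\label{T1}
Let $\Sigma$ be a positive semidefinite $d\times d$ matrix with positive diagonal. The following are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{PI} holds.
\item[(ii)] For every completely-$\mathcal S$ matrix $R$, every $\mu\in\R^d$ and every $z\in\R^d_+$, equation \eqref{eq} has a solution and the law of $Z$ is unique.
\end{itemize}
If they hold, the joint law of $(B,L,Z)$ is unique, and $Z$ is a Feller and strong Markov process. If they fail, there is a counterexample to uniqueness with $\mu=0$ and $z=0$.
\end{theorem}

The rank of $\Sigma$ may be much smaller than $d$. For every $d\ge3$, the vectors $a_j=(\cos\frac{2\pi j}d,\sin\frac{2\pi j}d,1)$ satisfy \eqref{PI}, so three Brownian motions suffice. On the other hand, rank $d-1$ does not always suffice. For $d=2$, condition \eqref{PI} only excludes $a_1\in\R_+a_2$, which gives the statement suggested in \cite{P}.

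\begin{cor}[The quadrant]
Let $d=2$ and $\Sigma_{11},\Sigma_{22}>0$. Existence and uniqueness in law hold for all drifts, starting points and completely-$\mathcal S$ matrices if and only if the correlation is different from $+1$. In particular, they hold for the covariance matrices of \cite{P}, whose correlation is $-1$.
\end{cor}

\begin{cor}[Approximation]\label{approx}
Assume \eqref{PI}. If $(\Sigma_n,\mu_n,z_n)\to(\Sigma,\mu,z)$, then any SRBMs with data $(\Sigma_n,\mu_n,R)$ started from $z_n$ converge in law to the SRBM with data $(\Sigma,\mu,R)$ started from $z$.
\end{cor}

\subsubsection*{Regularity}
When $\Sigma$ is singular, the law of $Z_1$ is not continuous in $z$ for the total variation norm $\|\cdot\|$. Indeed, for $z>0$ it charges the affine space $z+\mu+\operatorname{range}\Sigma$. The process
\[
Y=(B,L)
\]
behaves better, and the following estimate is the statement that we carry through the induction. We write $\Law(\cdot)$ for the law of a random variable.

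\begin{theorem}[H\"older continuity in total variation]\label{T2}
Assume \eqref{PI}. There are $C,\gamma,m_1>0$, depending only on $A$ and $R$, such that any two solutions of \eqref{eq}, with starting points $z,z'$ and drifts $|\mu|,|\mu'|\le m_1$, satisfy
\[
\|\Law(Y_1)-\Law(Y_1')\|\le C\big(|z-z'|+|\mu-\mu'|\big)^\gamma .
\]
\end{theorem}

By scaling, this covers arbitrary drifts at small times. The proof does not use the theorem of \cite{TW}.

\begin{rem}[On the assumptions]
Theorem \ref{T1} does not treat coordinates with zero variance. When \eqref{PI} fails, uniqueness still holds for some matrices $R$, such as those of \cite{HR}, and we do not characterise them. We make no claim about pathwise uniqueness.
\end{rem}

\subsection*{Plan of the article}
Section \ref{s2} defines the process and collects elementary estimates. Section \ref{s3} derives lower bounds on the law of $Y_1$ from \eqref{PI}. Section \ref{s4} sets up the induction and shows that the vertex is either polar or attracting. These two cases are treated in Sections \ref{s5} and \ref{s6}. Theorem \ref{T2} and the uniqueness statement follow in Section \ref{s7}. Section \ref{s8} constructs the counterexamples.

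\section{Definition of the process and first estimates}\label{s2}

\begin{defi}[Solutions]\label{def}
A solution from $z$ with drift $\mu$ consists of a filtered probability space, a $k$-dimensional $(\mathcal F_t)$-Brownian motion $B$, and a continuous adapted process $L$ with non-decreasing coordinates, such that $B_0=0$, $L_0=0$ and \eqref{eq} holds.
\end{defi}

Let $M=(A\ \ R)$, so that $Z_t=z+\mu t+MY_t$. We use two published facts about a completely-$\mathcal S$ matrix. Its transpose is completely-$\mathcal S$ \cite{RW}. Its Skorokhod problem has a solution for every continuous input, and on any time interval the oscillations of the reflected path and of the regulator are at most a constant times that of the input \cite{BEK} (see also \cite{W}). We call this the \emph{oscillation inequality}.

\begin{prop}[Standard properties]\label{std}
The following hold for any $A$.
\begin{itemize}
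\item[(a)] Solutions exist. If $(z_n,\mu_n,A_n)$ converges, any corresponding solutions are tight, and every limit point is a solution for the limiting data.
\item[(b)] Given the past up to a finite stopping time $S$, the process $Y_{S+\cdot}-Y_S$ has almost surely the law of a solution from $Z_S$. A process that solves \eqref{eq} up to a stopping time can be continued to a solution.
\item[(c)] For $\rho>0$, the process $\rho^{-1}Y_{\rho^2t}$ is a solution from $z/\rho$ with drift $\rho\mu$.
\end{itemize}
\end{prop}

\begin{proof}
Tightness follows from the oscillation inequality. Both \eqref{eq} and the independence of the future increments of $B$ from the past pass to the limit. For existence, delay the input by $1/n$ and solve the Skorokhod problem on successive intervals of length $1/n$ by a measurable selection. The result is adapted, and we let $n\to\infty$. Part (b) is the usual conditioning and concatenation for martingale problems \cite[Chapters 6 and 12]{SV}, where (a) provides a measurable choice of continuation. Part (c) is Brownian scaling.
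\end{proof}

Until the end of Section \ref{s7} we assume \eqref{PI}. The letters $c,C,\gamma$ denote positive constants that may change from line to line. They never depend on the starting point, the drift or the choice of a solution.

Fix $\ell>0$ with $R\ell>0$, and $\eta>0$ with $R^T\eta>0$. The admissible $\eta$ form an open cone, so we may assume $|A^T\eta|=1$. Put
\[
N(x)=\eta\cdot x,\qquad \tau_\rho=\inf\{t:N(Z_t)\ge\rho\},\qquad T_0=\inf\{t:Z_t=0\}.
\]
On the orthant, $N(x)$ is comparable to $|x|$.

\begin{lemma}[Elementary estimates]\label{el}
Let $|\mu|\le1$, $0<\rho\le1$, $0<t\le 1$ and $0\le u\le t$. Every solution satisfies:
\begin{itemize}
\item[(i)] $\P(\tau_\rho>s)\le Ce^{-cs/\rho^2}$ for $s\ge 0$, and $\E\sup_{s\le\tau_\rho}|Y_s|\le C\rho$;
\item[(ii)] $\P(\min_{[t-u,t]}N(Z)\le\varepsilon)\le C(\varepsilon+\sqrt u)/\sqrt t$;
\item[(iii)] $\P(T_0<\tau_1)\le C(1-N(z))^+$, and $\P(\min_{[0,3]}N(Z)>\frac12)\ge c$ if $N(z)\ge1$;
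\item[(iv)] $\E\int_0^1\one\{Z^j_s\le\varepsilon\}\,ds\le C\varepsilon$ for each $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The process $\xi_t=\eta\cdot(\mu t+AB_t)$ is a Brownian motion with bounded drift, and $N(Z)-\xi$ is non-decreasing. Hence
\[
N(Z_t)\ge\max\Big(N(z)+\xi_t,\ \xi_t-\min_{s\le t}\xi_s\Big).
\]
Parts (i)--(iii) follow from the corresponding one-dimensional estimates and the oscillation inequality. For (iv), the semimartingale $Z^j$ has quadratic variation $|a_j|^2t$, with $a_j\neq0$. By Tanaka's formula and the oscillation inequality, its expected local times at time $1$ are uniformly bounded. We conclude with the occupation formula.
\end{proof}

\section{Smoothing by the local times}\label{s3}

In this section $d\ge2$. We write $y=(b,l)\in\R^k\times\R^d$. The next lemma is the place where \eqref{w} enters the proof.

\begin{lemma}[Lower bound on the law of $Y_1$]\label{steer}
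Let $\mathcal K$ be a compact set of pairs $(z,y)$ with $z\ge0$, $l>0$ and $z+My>0$. There are $c,m,K>0$, depending on $\mathcal K$, such that every solution from $z$ with $|\mu|\le m$ satisfies
\[
\P(Y_1\in dy,\ E)\ge c\,\one_{\mathcal K}(z,y)\,dy .
\]
Here $E=\{\tau_K>1,\ T_0>1\}$ if $N(z)\ge1$, and $E=\{\tau_K>1\}$ otherwise.
\end{lemma}

\begin{proof}
\emph{Reaching the interior.} Choose $\varepsilon_1>0$ such that all coordinates of $l$ and $z+My$ are at least $2\varepsilon_1$ on $\mathcal K$. Choose $t_0\le\frac12$ such that, with probability at least $\frac34$, we have $|Y|\le\varepsilon_1$ and $|N(Z)-N(z)|\le\frac12$ on $[0,t_0]$. Let $S$ be the first time at which $\min_jZ^j\ge2\varepsilon_0$. By Lemma \ref{el}(iv), we can fix $\varepsilon_0\le\varepsilon_1$ with $\P(S\le t_0)\ge\frac34$. So with probability at least $\frac12$, we have $S\le t_0$ and the two bounds hold up to time $S$. We condition on such a past. The segment from $Z_S$ to $z+My$, together with its $\varepsilon_0$-neighbourhood, lies in a fixed compact set $\mathcal X\subset[\varepsilon_0,\infty)^d$.

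\emph{One visit to the face $j$.} Consider a solution from $x\in\mathcal X$ during a time $s\in[s_0,1]$. We claim that for small $\kappa,m$ and large $K$, all independent of $s_0>0$, the law of $(B_s,L^j_s)$ on the event
\begin{equation}\label{tube}
\{Z^i>\varepsilon_0/2\text{ for all }i\ne j,\text{ and }N(Z)<K,\text{ on }[0,s]\}
\end{equation}
dominates $c(s_0)$ times Lebesgue measure on $\{|b|\le\kappa,\ 0<l_j\le\kappa\}$.

As long as no other face is hit, we have
\[
R_{jj}L^j_t=\Big(-x_j-\min_{u\le t}(\mu_ju+a_j\cdot B_u)\Big)^+ .
\]
For the process defined by this formula, $(B_s,L^j_s)$ has an explicit density, which is bounded below on the set in question. Given $(b,l_j)$, consider the path that goes linearly from $0$ to $\theta w_j$ at time $s/2$, and then linearly to $b$. Choose $\theta>0$ so that it produces the local time $l_j$. Then $\theta$ is bounded. By \eqref{w}, the coordinates $i\ne j$ stay above $\varepsilon_0-m-C\kappa$. So this path belongs to the open set of paths \eqref{tube}.

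Given its endpoint, its minimum and the time of the minimum, $\mu_ju+a_j\cdot B_u$ consists of two three-dimensional Bessel bridges. The rest of $B$ is an independent Brownian bridge. These bridges have full support and depend continuously on their parameters. Thus the conditional probability of \eqref{tube}, given the endpoint and the minimum, is positive and lower semicontinuous in $(x,s,\mu,b,l_j)$, up to and including $l_j=0$. The claim follows by compactness.

\emph{Chaining.} Divide $[S,1]$ into $nd$ equal intervals, and visit the faces $1,\dots,d$ in turn, $n$ times. During a visit to the face $j$, require the increments of $B$ and $L^j$ to be within $\kappa'$ of $(b-B_S)/(nd)$ and $(l_j-L^j_S)/n$ respectively. The last number is at least $\varepsilon_1/n$. Take $m$ small, $n$ large, and then $\kappa'$ small. All increments are then in the range of the claim, and all visits start in $\mathcal X$. Integrating the product of the lower bounds over the increments with sum $y-Y_S$ proves the lemma.
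\end{proof}

Let $W=\operatorname{range}M$, let $\Pi$ be the orthogonal projection onto $W^\perp$, and let $\mathcal C=W\cap\R_+^d$. Every solution satisfies
\begin{equation}\label{cons}
\Pi Z_t=\Pi z+t\,\Pi\mu .
\end{equation}
We call a solution \emph{central} if $z\in\mathcal C$ and $\mu\in W$. It then stays in $\mathcal C$. If $R$ is invertible, all solutions are central.

\begin{lemma}[Minorisations]\label{minor}
There are $c_0>0$, $m_0\in(0,1]$, $K\ge4$, $\beta\in(0,1)$, a cube $\mathcal Y$ of side at least $4$ and a ball $O$ of $W$ such that the following hold for $|\mu|\le m_0$.
\begin{itemize}
\item[(a)] If $N(z)\le1$, then $\P(Y_1\in dy,E)\ge c_0\one_{\mathcal Y}(y)\,dy$. Moreover $N(Z_1)\ge1$ when $Y_1\in\mathcal Y$.
\item[(b)] For central solutions with $N(z)=1$, we have $\P(Z_1\in dx,E)\ge c\,\one_O(x)\,dx$, where $dx$ is Lebesgue measure on $W$.
\item[(c)] If $N(z)=1$, then $\P(\tau_K<T_0)\ge K^{-\beta}$.
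\end{itemize}
\end{lemma}

\begin{proof}
Take $\mathcal Y=(0,\Lambda_2\ell)+[-\Lambda_1,\Lambda_1]^{k+d}$. Choose $\Lambda_1\ge2$ such that $M[-\Lambda_1/2,\Lambda_1/2]^{k+d}$ contains the centred ball of $W$ of radius $2+\max\{|z|:z\ge0,\ N(z)\le1\}$. Then choose $\Lambda_2$ so large that $l>0$, $My>0$ and $N(My)\ge1+|\eta|$ on $\mathcal Y$. Lemma \ref{steer} gives (a). Taking the image under $M$ gives (b), where $O$ is the unit ball around $\Lambda_2R\ell$.

For (c), let $\tau=\tau_K\wedge T_0$. By optional stopping and (a),
\[
K\,\P(\tau_K<T_0)=1+(\eta\cdot\mu)\E\tau+R^T\eta\cdot\E L_\tau\ge1+c-Cm_0 .
\]
This exceeds $1+c/2$ when $m_0$ is small.
\end{proof}

The constant $K$ is now fixed. We shall decrease $m_0$ finitely many times, and all drifts have norm at most $m_0$ until further notice.

All our couplings are built block by block. At the start of a block, the conditional laws of the two futures are laws of solutions, by Proposition \ref{std}(b). We choose the length of the block and couple the two path segments. This preserves both marginal laws. At the end of each block, each future is again a solution given the joint past.

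\begin{lemma}[Coupling near the vertex]\label{rec}
There is $\gamma_0\in(0,1)$ with the following property. Suppose that $N(z),N(z'),|h|\le\rho_0\le1$. Any two solutions from $z,z'$ can be coupled so that, at a random time $T$ which ends a block,
\[
Y_T+h=Y'_T\quad\text{and}\quad N(Z_T)\ge\rho_0\qquad\text{on }\{T<\infty\},
\]
and $\P(T>u)\le C(\rho_0/\sqrt u)^{\gamma_0}$ for $0<u\le1$.
\end{lemma}

\begin{proof}
Use a block of length $\rho_0^2$. By Lemma \ref{minor}(a) and scaling, the two conclusions can be achieved at its end with a fixed probability $c_1>0$. After a failure, try again with
\[
\rho_1=\max\big(\rho_0,N(Z),N(Z'),|Y+h-Y'|\big),
\]
and so on. We give up, and set $T=\infty$, if some $\rho_i$ exceeds $1$. The oscillation inequality gives $\E\rho_1\le C\rho_0$. By H\"older's inequality,
\[
\E[(\rho_1/\rho_0)^{\gamma_0};\text{ failure}]\le C^{\gamma_0}(1-c_1)^{1-\gamma_0}<1
\]
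for small $\gamma_0$. Therefore $\E\sum_i\rho_i^{\gamma_0}\le C\rho_0^{\gamma_0}$. On $\{T>u\}$ this sum is at least $u^{\gamma_0/2}$.
\end{proof}

\section{Induction on the dimension and behaviour at the vertex}\label{s4}

We prove Theorem \ref{T2} by induction on $d$. Let $d=1$, and let $I=\min_{t\le1}(\mu t+a_1\cdot B_t)$. The pair $(a_1\cdot B_1,I)$ has an explicit density of bounded variation, which is Lipschitz in $\mu$ for the $L^1$ norm. Since $R_{11}L_1=(z+I)^-$, the theorem holds with $\gamma=1$.

\begin{lemma}[From regularity to uniqueness]\label{uniq}
If Theorem \ref{T2} holds for $(A,R)$, then the law of $Y$ is unique for all $z$ and all $\mu\in\R^d$.
\end{lemma}

\begin{proof}
Take $z=z'$ and $\mu=\mu'$. By scaling, the law of $Y_t$ is unique for every $z$ as soon as $|\mu|\sqrt t\le m_1$. Proposition \ref{std}(b) then determines all finite-dimensional distributions.
\end{proof}

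From now on $d\ge2$, and Theorem \ref{T2} is assumed in dimension $d-1$. Deleting a coordinate preserves \eqref{PI} and the completely-$\mathcal S$ property. As long as $Z^j>0$, the other coordinates solve the smaller problem. By Lemma \ref{uniq} and localisation, the law of a solution up to $T_0$ is unique. These stopped laws, denoted by $\P_z$, form a strong Markov family.

\subsection{Coupling away from the vertex}
An \emph{$r$-grid} is a subdivision of an interval $[0,t]$, with $t\le1/r$, whose steps lie in $[r^4/2,r^4]$.

\begin{lemma}[Keeping the increments equal]\label{away}
There is $\nu\ge4$ such that the following holds for small $r$. Call two solutions \emph{$r$-close} if $|z-z'|+|\mu-\mu'|\le r^\nu$. Fix an $r$-grid, and let $S$ be the first grid time at which $N(Z)\le r$, or the last grid time if there is none. Two $r$-close solutions can be coupled so that, with probability at least $1-r^2$,
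\begin{itemize}
\item $Y=Y'$ at all grid times up to and including $S$;
\item $Y,Y',Z,Z'$ oscillate by at most $r^{3/2}$ on each step.
\end{itemize}
On this event, $|Y-Y'|+|Z-Z'|\le Cr^{3/2}$ on $[0,S]$.
\end{lemma}

\begin{proof}
There are at most $2r^{-5}$ steps. On each of them, the oscillation bound fails with probability at most $Ce^{-c/r}$.

Suppose that $Y=Y'$ and $N(Z)>r$ at the start of a step. Then $|Z-Z'|\le2r^{\nu-1}$, and there is $j$ such that the $j$th coordinates of both processes exceed $cr$. Except with probability $Ce^{-c/r}$, neither process meets the face $j$ during the step. Their increments then coincide with those of two solutions of the problem without the coordinate $j$. By the induction hypothesis and scaling, the laws of the two increments are at distance at most $Cr^{(\nu-3)\gamma}$. We use a maximal coupling at each step, and take $\nu$ large.
\end{proof}

\subsection{The vertex is polar or attracting}
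\begin{prop}[Dichotomy]\label{dich}
For small $m_0$, one of the following holds.
\begin{itemize}
\item \emph{Polar case.} There are $K_1\ge2$ and $\kappa>0$ such that, whenever $N(z)=1$ and $|\Pi z|\le\kappa$, the process $N(Z)$ reaches $2$ before $1/K_1$ with probability at least $2^{-\gamma_0/4}$.
\item \emph{Attracting case.} There is $y^0=(b^0,l^0)$ with $l^0>0$ and $My^0=0$. Moreover, there is $a>0$ such that central solutions satisfy
\begin{equation}\label{kill}
\P_z(\tau_\rho<T_0)\le C\big(N(z)/\rho\big)^a,\qquad 0<\rho\le1 .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
For $\mu=0$ and $z\in\mathcal C\setminus\{0\}$, put $\psi(z)=\P_z(T_0<\infty)$. This function is invariant under dilations. If $\sup\psi<1$, then $\psi\equiv0$. This follows from L\'evy's zero-one law at the hitting times of $\{N\le1/n\}$, which increase to $T_0$.

Suppose that $\psi\equiv0$. If the polar case failed, there would be solutions with $N(z_n)=1$, $\Pi z_n\to0$ and $\mu_n\to0$ which reach $1/n$ before $2$ with probability bounded below. By Proposition \ref{std}(a) and the tightness of $\tau_2$, a limit point would be a driftless central solution that hits $0$ with positive probability. This is a contradiction.

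Suppose that $\psi\not\equiv0$, so that $\sup\psi=1$. If $y^0$ did not exist, Stiemke's theorem of the alternative would give a vector $n$ with $A^Tn=0$, $R^Tn\ge0$ and $R^Tn\ne0$. Then $n\cdot Z$ is non-decreasing when $\mu=0$. Apply Lemma \ref{steer} with $l$ near a large multiple of $\ell$. For $N(z)=1$, it shows that $n\cdot Z_1>0$ and $T_0>1$ with probability at least $c$. This contradicts $\sup\psi=1$.

By Lemma \ref{minor}(b) and $\sup\psi=1$, the function $\psi$ does not vanish almost everywhere on $O$. The same lemma then gives $K_2$ with $\P_z(T_0<\tau_{K_2})\ge c$ for all $z\in\mathcal C$ with $N(z)=1$. Replacing $K_2$ by one of its powers, we obtain $\P_z(\tau_{K_2}<T_0)\le\frac14$. By compactness, as above, a central solution with $N(z)=1$ and small drift reaches $K_2$ before $1/K_2$ with probability at most $\frac13$. By scaling, this holds at all smaller scales. Comparison with a biased random walk gives \eqref{kill}.
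\end{proof}

Fix $\mu\in W$ with $|\mu|\le m_0/2$. For small $\delta$, call a solution \emph{$\delta$-admissible} if its starting point has norm at most $\delta$ and its drift is within $\delta$ of $\mu$. The next two sections prove the following estimate.

\begin{prop}[Estimate at the vertex]\label{vertex}
For any two $\delta$-admissible solutions and any $|h|\le\delta$,
\[
\|\Law(Y_1+h)-\Law(Y'_1)\|\le C\delta^\gamma .
\]
\end{prop}

\section{The polar case}\label{s5}

\begin{proof}[Proof of Proposition \ref{vertex} in the polar case]
Put $r=\delta^{1/(2\nu)}$. We repeat the following cycle. First apply Lemma \ref{rec} with $\rho_0=K_1r$, to obtain $Y+h=Y'$. At that moment $|Z-Z'|\le C\delta$, so the two futures are $r$-close. Then apply Lemma \ref{away}, on a grid ending at time $1$. If $N(Z)\le r$ at a grid time, begin a new cycle.

The second part of a cycle starts with $N(Z)\ge K_1r$. By \eqref{cons}, we have $|\Pi Z|\le C\delta\le\kappa r$ up to time $1$. Apply the defining property of the polar case at each doubling of $N(Z)$, until $N(Z)\ge1$ or time $1$ has passed. There are at most $\log_2(1/r)$ doublings. Together with Lemma \ref{el}(iii), this shows that $N(Z)$ stays above $r$ until time $1$ with probability at least $cr^{\gamma_0/4}$. The expected number of cycles is thus at most $Cr^{-\gamma_0/4}$.

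In each cycle, the first part lasts more than $r$ with probability at most $Cr^{\gamma_0/2}$, and the second part fails with probability at most $r^2$. By Lemma \ref{el}(ii), the probability that some cycle begins in $[1-2r,1]$ is at most $C\sqrt r$. Outside these events $Y_1+h=Y_1'$. Their total probability is at most $Cr^{\gamma_0/4}$.
\end{proof}

\section{The attracting case}\label{s6}

Here the returns to the vertex may be too frequent for the preceding argument. We first prove a Harnack inequality. We deduce that the law of $Y_1$ is nearly invariant under small shifts, and that its integrals against Lipschitz functions nearly agree for all admissible solutions. For central solutions, put
\[
q(z)=\P_z(\tau_1<T_0),\qquad \kappa_t(z,\cdot)=\P_z(Y_t\in\cdot\,,\ T_0>t).
\]

\subsection{Comparison of excursions}
Let $\mathcal B$ be the set of functions $f(t,y)$ on $\R_+\times\R^{k+d}$ that are bounded by $1$, are $1$-Lipschitz, and vanish for $t\ge2$.

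\begin{lemma}[Stability up to the return to the vertex]\label{comp}
There is $\gamma_1\in(0,\frac12]$ with the following property. Let $Z$ be a central solution from $z$, let $Z'$ be any solution $r$-close to it, and let $T'=\inf\{t:N(Z'_t)\le2r\}$.
\begin{itemize}
\item[(a)] For $0<t\le1$, we have $\|\kappa_t(z,\cdot)-\P(Y'_t\in\cdot\,,T'>t)\|\le Cr^{\gamma_1}/\sqrt t$.
\item[(b)] For $f,\Phi\in\mathcal B$, the expectation of $\int_0^{T_0}f(s,Y_s)\,ds+\Phi(T_0,Y_{T_0})$ changes by at most $Cr^{\gamma_1}$ when $(Y,T_0)$ is replaced by $(Y',T')$.
\item[(c)] $\P(T'>2)\ge\P(T_0>3)-Cr^{\gamma_1}$.
\item[(d)] The function $q$ is H\"older continuous in $(z,\mu)\in\mathcal C\times W$, for $|\mu|\le m_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is trivial for $t<r$. Otherwise apply Lemma \ref{away} on a grid of $[0,3]$ containing $t$. Let $S_1$ be the first grid time at which $N(Z)\le3r$. We discard the exceptional event of that lemma. By \eqref{kill} and Lemma \ref{el}(i), after discarding another event of probability $Cr^\gamma$, the following holds if $S_1\le2$. The process $Z$ hits $0$ within time $\sqrt r$ after $S_1$, and meanwhile $N(Z)\le\sqrt r$ and $|Y-Y_{S_1}|\le r^{1/4}$.

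In all cases $T_0,T'\ge S_1$. If $S_1\le2$, then $N(Z)\le r$ at the last grid time not exceeding $T_0$. Hence
\[
S_1\le T'\le S\le T_0\le S_1+\sqrt r .
\]
Parts (b) and (c) follow. For (a), we have $Y_t=Y'_t$ if $t<T'$. The event $\{T'\le t<T_0\}$ forces $N(Z_t)\le\sqrt r$, and Lemma \ref{el}(ii) applies.

For (d), couple two $r$-close central solutions on a grid of $[0,1/r]$. Stop at the first grid time at which $N(Z)\notin(r,1-r)$, which exists except with probability $Cr^2$. At a lower exit, both values of $q$ are at most $Cr^a$. At an upper exit, both are at least $1-Cr$, by Lemma \ref{el}(iii).
\end{proof}

Applying (a) twice with the same $Z'$, we obtain
\begin{equation}\label{kap}
\|\kappa_t(x,\cdot)-\kappa_t(x',\cdot)\|\le C|x-x'|^\gamma/\sqrt t,\qquad x,x'\in\mathcal C,\quad 0<t\le1 .
\end{equation}

\subsection{Harnack inequality}
Let $\rho_m=K^{-m}$ and $\mathcal S_m=\{x\in\mathcal C:N(x)=\rho_m\}$. Define a kernel from $\mathcal S_m$ to $\mathcal S_{m-1}$ by
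\[
Q_m(x,\cdot)=\P_x(Z_{\tau_{\rho_{m-1}}}\in\cdot\,,\ \tau_{\rho_{m-1}}<T_0).
\]
Then $q=Q_mq$ on $\mathcal S_m$, and Lemma \ref{minor}(c) gives
\begin{equation}\label{low}
q\ge\rho_m^\beta\quad\text{on }\mathcal S_m .
\end{equation}
By Lemma \ref{minor}(b), we have $Q_m(x,\cdot)\ge c\,\pi_m$ for a probability measure $\pi_m$ independent of $x$. Let $g>0$ satisfy $\sup g\le H\inf g$ on $\mathcal S_{m-1}$. The Markov kernel $Q_m(x,dx')g(x')/Q_mg(x)$ dominates $(c/H)\pi_m$. Therefore, for bounded $f$,
\begin{equation}\label{contr}
\osc\,(Q_mf/Q_mg)\le(1-c/H)\,\osc\,(f/g).
\end{equation}

\begin{prop}[Harnack inequality]\label{harn}
For small $m_0$ there is $H$ such that, for all $n$,
\[
\bar q_n:=\sup_{\mathcal S_n}q\le H\inf_{\mathcal S_n}q .
\]
\end{prop}

\begin{proof}
In the first two steps $\mu=0$. Put $q_n(x)=\P_x(\tau_{K^n}<T_0)$ and $p_n=\sup_{\mathcal S_0}q_n$. By scaling, $p_{n+m}\le p_np_m$ and $p_{n+1}\ge p_n/K$.

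\emph{Step 1: a H\"older bound.} Let $v\in W$ be small. Put $D(x)=|q_n(x)-q_n(x+v)|$ if $x,x+v\in\mathcal C$, and $D(x)=0$ otherwise. Suppose that $n\ge2$, $N(x)\le2$ and $x,x+v\in\mathcal C$. Couple the solutions from $x$ and $x+v$ by Lemma \ref{away}, with $r=|v|^{1/\nu}$, on a grid of $[0,1/r]$. Let $S_2$ be the first grid time at which $N(Z)\notin(r,K)$.

Along either process, $q_n$ is a martingale up to $T_0\wedge\tau_{K^2}$, bounded by $p_{n-2}$. Except with probability $Cr^2$, the time $S_2$ is finite, it does not exceed $T_0\wedge\tau_{K^2}$ for either process, and $Z'_{S_2}=Z_{S_2}+v$. At a lower exit, both values of $q_n$ are at most $Cr^ap_{n-2}$, by \eqref{kill}. Hence
\[
D(x)\le\E_x\big[D(Z_{S_2});\ S_2<T_0,\ K\le N(Z_{S_2})\le2K\big]+C|v|^\gamma p_{n} .
\]
We iterate this inequality. The difference $v$ is unchanged, so after $m$ iterations and rescaling it has size $K^{-m}|v|$. From $x\in\mathcal S_0$, the probability of $m$ successive upper exits before $T_0$ is at most $p_m$. At $m=n-1$ we use Lemma \ref{comp}(d). This gives, for $x\in\mathcal S_0$,
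\begin{equation}\label{LY}
D(x)\le C|v|^\gamma\sum_{m=0}^nK^{-\gamma m}p_m\,p_{n-m}.
\end{equation}

\emph{Step 2: zero drift.} Let $\lambda=\lim p_n^{1/n}>0$ and $u_n=p_n/\lambda^n$. By submultiplicativity, $u_n\ge1$ and $u_n^{1/n}\to1$. So \eqref{LY} gives
\begin{equation}\label{LY2}
D(x)\le C|v|^\gamma\lambda^n\max_{m\le n}u_m .
\end{equation}
For each $\varrho>0$ we also have
\begin{equation}\label{irr}
\P_z(|Z_1-x|<\varrho,\ T_0>1)\ge c(\varrho),\qquad z,x\in\mathcal S_0 .
\end{equation}
Indeed, for small $\epsilon$ the point $x+\epsilon R\ell$ is positive and within $\varrho/2$ of $x$. Write $x+\epsilon R\ell-z=My$ with $y$ bounded. Adding a fixed large multiple of $y^0$ makes all coordinates of $l$ at least $1$. Lemma \ref{steer}, applied to a small neighbourhood of these vectors $y$, gives \eqref{irr}.

Suppose that $u_n=\max_{m\le n}u_m$. By \eqref{LY2}, we have $q_n\ge p_n/2$ on a ball of $\mathcal C$ of fixed radius centred on $\mathcal S_0$. Then \eqref{irr} gives $\inf_{\mathcal S_0}q_n\ge cp_n$. On the other hand, $(\inf_{\mathcal S_0}q_n)^j\le p_{nj}$ for all $j$, so $\inf_{\mathcal S_0}q_n\le\lambda^n$. Thus $u_n\le1/c$ at every record index, and the sequence $(u_n)$ is bounded. The same argument now applies to every $n$. This proves the proposition for $\mu=0$, with a constant $H_0$.

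\emph{Step 3: small drift.} Put $H_1=2H_0$. With $c$ as in \eqref{contr}, choose $n_0$ such that $(1-c/H_1)^{n_0}\le1/(2H_1)$. By Lemma \ref{comp}(d), \eqref{low} and scaling, we can take $m_0$ so small that all the functions $Q_{m+j}\cdots Q_{m+1}1$, with $j\le n_0$ and $m\ge0$, have ratio $\sup/\inf$ at most $H_1$.

Let $G=Q_{m+n_0}\cdots Q_{m+1}$, and let $f>0$ have ratio at most $2H_1$. By \eqref{contr}, the oscillation of $Gf/G1$ is at most $\inf f$. Since $Gf/G1\ge\inf f$, the function $Gf$ has ratio at most $2H_1$. Induction over blocks of length $n_0$ gives the result, with $H=2H_1$.
\end{proof}

\subsection{Invariance under small shifts}
\begin{lemma}[Shifts of a long excursion]\label{long}
There is an integer $J\ge3$ such that, for $i\ge1$, $n=Ji$, $x\in\mathcal S_n$, $t\in[\rho_i,1]$ and $|h|\le\rho_n^J$,
\[
\|\kappa_t(x,\cdot)-\kappa_t(x,\cdot-h)\|\le C\rho_i\,\bar q_n .
\]
\end{lemma}

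\begin{proof}
We use a splitting in the manner of \cite{Nu}. For $i<m\le n$, on $\{\tau_{\rho_m}<T_0\}$, consider the interval of length $\rho_m^2$ starting at $\tau_{\rho_m}$. By Lemma \ref{minor}(a), we can \emph{mark} this interval at random in such a way that, on the marked event, the rescaled event $E$ holds and the rescaled increment of $Y$ has sub-probability law exactly $c_0\one_{\mathcal Y}\,dy$. A marked interval ends before $\tau_{\rho_{m-1}}\wedge T_0$, at a point where $N\ge\rho_m$. At such a point $q\ge\inf_{\mathcal S_m}q$. By Proposition \ref{harn}, for $x'\in\mathcal S_m$,
\[
\E_{x'}\big[q(Z_{\tau_{\rho_{m-1}}});\ \tau_{\rho_{m-1}}<T_0,\text{ no mark}\big]\le(1-c)\,q(x').
\]
By iteration and \eqref{low}, the probability of reaching $\mathcal S_i$ from $x$ before $T_0$ without any mark is at most $(1-c)^{n-i}\bar q_n/\rho_i$. Also $\P(\tau_{\rho_i}>t/2)\le Ce^{-c/\rho_i}$.

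On the rest of $\{T_0>t\}$, a first marked interval begins at a time $s\le t/2$ and at a point $x'\in\mathcal S_m$. Given the past at time $s$, its contribution to $\kappa_t(x,\cdot)$ is a translate of
\[
c_0\,\rho_m^{-k-d}\int_{\rho_m\mathcal Y}\kappa_{t-s-\rho_m^2}\big(x'+\rho_m^2\mu+My,\ \cdot-y\big)\,dy ,
\]
where $t-s-\rho_m^2\ge t/4$. Change $y$ into $y-h$ and use \eqref{kap}. A shift by $h$ modifies this measure by at most $C(|h|/\rho_n+|h|^\gamma/\sqrt t)$. The expected number of trials up to the first mark is bounded. Therefore the norm in the statement is at most
\[
C\Big((1-c)^{n-i}\bar q_n/\rho_i+e^{-c/\rho_i}+|h|/\rho_n+|h|^\gamma/\sqrt{\rho_i}\Big).
\]
Since $\bar q_n\ge\rho_n$, it suffices to take $J$ large.
\end{proof}

Let $\delta$ be small and $r=\delta^{1/(2\nu)}$. Let $n=Ji$ be the largest multiple of $J$ with $r^{\gamma_1}\le\rho_n^J$. Then $\rho_i$ and $\rho_n$ are comparable to positive powers of $\delta$. For a $\delta$-admissible solution, set $\theta_0=0$ and
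\[
\sigma_j=\inf\{t\ge\theta_{j-1}:N(Z_t)=\rho_n\},\qquad\theta_j=\inf\{t\ge\sigma_j:N(Z_t)\le2r\}.
\]
If $\sigma_j\le2$, then $|\Pi Z_{\sigma_j}|\le3\delta$ by \eqref{cons}. So $Z_{\sigma_j}$ is within $C\delta$ of a point $x_j\in\mathcal S_n$: project onto $W$, add $C\delta R\ell$ and normalise. The future after $\sigma_j$ is thus $r$-close to the central solution from $x_j$. By Lemma \ref{comp}(c), Lemma \ref{el}(iii) and Proposition \ref{harn}, the conditional probability that $\theta_j-\sigma_j>2$ is at least $c\bar q_n$. Hence
\begin{equation}\label{count}
\E\,\#\{j:\sigma_j\le2\}\le C/\bar q_n .
\end{equation}

\begin{lemma}[Shifts of $Y_1$]\label{shift}
For a $\delta$-admissible solution and $|h|\le\delta$, we have $\|\Law(Y_1+h)-\Law(Y_1)\|\le C\delta^\gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{el}(ii), except with probability $C\sqrt{\rho_i}$, we have $N(Z)>\rho_n$ on $[1-\rho_i,1]$. There is then exactly one $j$ with $\sigma_j\le1-\rho_i$ and $\theta_j>1$. Condition on the past at $\sigma_j$. By Lemma \ref{comp}(a), the law of $Y_1-Y_{\sigma_j}$ on $\{\theta_j>1\}$ is within
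\[
Cr^{\gamma_1}/\sqrt{\rho_i}\le C\rho_i\bar q_n
\]
of $\kappa_{1-\sigma_j}(x_j,\cdot)$. Since $\delta\le\rho_n^J$, Lemma \ref{long} shows that a shift by $h$ changes it by at most $C\rho_i\bar q_n$. Summing over $j$ with \eqref{count} gives the bound $C\sqrt{\rho_i}$.
\end{proof}

\subsection{Lipschitz test functions}
\begin{lemma}[Weak stability]\label{weak}
If $g$ is bounded by $1$ and $1$-Lipschitz, any two $\delta$-admissible solutions satisfy $|\E g(Y_1)-\E g(Y_1')|\le C\delta^\gamma$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal B$ and fix $x_*\in\mathcal S_n$. Let $\widetilde Y$ be obtained by concatenating independent copies of $(Y_t)_{t\le T_0}$ under $\P_{x_*}$. Define
\begin{align*}
\Phi(t,y)&=\E\int_0^\infty f(t+s,y+\widetilde Y_s)\,ds,\\
F(x,t,y)&=\E_x\Big[\int_0^{T_0}f(t+s,y+Y_s)\,ds+\Phi(t+T_0,y+Y_{T_0})\Big].
\end{align*}
The functions $\Phi$ and $F(x,\cdot,\cdot)$ belong to $4\mathcal B$, and $F(0,\cdot,\cdot)=F(x_*,\cdot,\cdot)=\Phi$.

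Fix $(t,y)$ and put $v(x)=F(x,t,y)-\Phi(t,y)$. The Markov property at $\tau_{\rho_{m-1}}\wedge T_0$ and Lemma \ref{el}(i) give $|v-Q_mv|\le C\rho_m$ on $\mathcal S_m$. By \eqref{low}, \eqref{contr} and Proposition \ref{harn},
\[
\osc_{\mathcal S_m}(v/q)\le(1-c)\osc_{\mathcal S_{m-1}}(v/q)+C\rho_m^{1-\beta}.
\]
Since $\beta<1$ and $v(x_*)=0$, we obtain
\begin{equation}\label{flat}
|F(x,t,y)-\Phi(t,y)|\le C\rho_n^\gamma\,\bar q_n,\qquad x\in\mathcal S_n .
\end{equation}

Now follow the process $\Phi(t,Y_t)+\int_0^tf(s,Y_s)\,ds$ along a $\delta$-admissible solution. It is constant after time $2$. By Lemma \ref{el}(i), its conditional expected increment on $[\theta_{j-1},\sigma_j]$ is $O(\rho_n)$. By Lemma \ref{comp}(b) and \eqref{flat}, its conditional expected increment on $[\sigma_j,\theta_j]$ is $O(r^{\gamma_1}+\rho_n^\gamma\bar q_n)$. Summing, with \eqref{count} and \eqref{low}, we get
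\[
\Big|\E\int_0^\infty f(s,Y_s)\,ds-\Phi(0,0)\Big|\le C\big(\rho_n^{1-\beta}+\rho_n^\gamma\big)\le C\delta^\gamma .
\]
The number $\Phi(0,0)$ does not depend on the solution.

Finally, take $f$ proportional to $\chi(t)g(y)$, where $\chi$ is a probability density on $[1,1+u]$ with Lipschitz constant $C/u^2$. Since $\E|Y_t-Y_1|\le C\sqrt u$ on this interval, we find
\[
|\E g(Y_1)-\E g(Y'_1)|\le C(\sqrt u+u^{-2}\delta^\gamma).
\]
We choose $u=\delta^{\gamma/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vertex} in the attracting case]
Let $g$ be measurable and bounded by $1$. Let $g_\epsilon$ be its convolution with a smooth probability density supported in the ball of radius $\epsilon\ge\delta$, so that $g_\epsilon$ has Lipschitz constant $C/\epsilon$. Both solutions are $\epsilon$-admissible. By Lemma \ref{shift}, removing $h$ and replacing $g$ by $g_\epsilon$ changes the expectations by at most $C\epsilon^\gamma$. Lemma \ref{weak} then gives
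\[
|\E g(Y_1+h)-\E g(Y_1')|\le C(\epsilon^\gamma+\delta^\gamma/\epsilon).
\]
We may assume $\gamma\le1$, and we take $\epsilon=\delta^{\gamma/2}$.
\end{proof}

\section{Proof of Theorem \ref{T2} and of uniqueness in law}\label{s7}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $m_1=m_0/2$.  Let $\delta>0$ be small, with $|z-z'|+|\mu-\mu'|\le\delta$, and let $r=\delta^{1/(2\nu)}$. Apply Lemma \ref{away} on a grid of $[0,1]$. If the coupling succeeds and $S=1$, then $Y_1=Y'_1$. By Lemma \ref{el}(ii), the event $\{1-r^{1/10}<S<1\}$ has probability at most $Cr^{1/20}$. It remains to continue the coupling from a time $S\le1-r^{1/10}$ at which $Y_S=Y'_S$ and $|Z_S|,|Z_S'|\le Cr$.

Suppose that $|\Pi\mu|\le\sqrt r$. Rescale the interval $[S,1]$ to length one. The two futures become $C\sqrt r$-admissible for the drift $\sqrt{1-S}\,(\mu-\Pi\mu)\in W$. By Proposition \ref{vertex}, their increments can be made equal except with probability $Cr^\gamma$.

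Suppose that $|\Pi\mu|>\sqrt r$. By \eqref{cons}, for $t\ge S+r^{1/4}$ we have $|\Pi Z_t|\ge r^{3/4}-Cr$, and hence $N(Z_t)>r$. Let both processes run until $S+r^{1/4}$. Except with probability $Cr$, the quantities $N(Z)$, $N(Z')$ and $|Y-Y'|$ are then at most $r^{1/9}$. Lemma \ref{rec} restores $Y=Y'$ within a further time $r^{1/9}$, except with probability $Cr^{\gamma_0/18}$. At that moment $|Z-Z'|\le\delta$. Since $N(Z)$ now stays above $r$, Lemma \ref{away} gives $Y_1=Y'_1$ except with probability $r^2$.

In all cases $\|\Law(Y_1)-\Law(Y_1')\|\le C\delta^\gamma$. If $(z,\mu)=(z',\mu')$, we let $\delta\to0$. This completes the induction.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem \ref{T1}, and of Corollary \ref{approx}]
Existence is Proposition \ref{std}(a). Theorem \ref{T2} and Lemma \ref{uniq} give uniqueness of the law of $(B,L)$, which determines $Z$. With uniqueness, Proposition \ref{std}(b) gives the strong Markov property. Proposition \ref{std}(a) gives continuity of the law in the starting point, that is, the Feller property. With $A_n=\Sigma_n^{1/2}$, it also gives Corollary \ref{approx}.
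\end{proof}

\section{Non-uniqueness without Assumption \eqref{PI}}\label{s8}

If \eqref{PI} fails, one face is redundant from the point of view of the noise. We choose $R$ so that one solution never pushes on this face while another does. The quadratic function below is of a kind used to study corner hitting in \cite{BS}.

\begin{proof}[Proof of (ii)$\Rightarrow$(i) in Theorem \ref{T1}]
Suppose that $a_j=\sum_{i\in I}\lambda_ia_i$, with $j\notin I$ and $\lambda_i>0$. The set $I$ is not empty, because $a_j\ne0$.

\emph{The reflection matrix.} On $\R^I$ put
\[
G=\lambda\lambda^T+\epsilon\,\mathrm{Id},\qquad F(x)=(x^TGx)^{1/2}\ge\lambda\cdot x .
\]
As $\epsilon\to0$, the ratio
\[
\Delta(x)=\frac{\tr(G\Sigma_I)\,F(x)^2}{x^TG\Sigma_IGx}
\]
tends to $1$ uniformly on $\R_+^I\setminus\{0\}$, because $\lambda>0$ and $\lambda^T\Sigma_I\lambda=|a_j|^2>0$. Fix $\epsilon>0$ such that $\Delta\le\frac32$. Choose $e\in(0,\infty)^I$ with $\lambda\cdot e=2$. Let $R$ be block diagonal, equal to the identity outside $I\cup\{j\}$ and to
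\[
\begin{pmatrix}G^{-1}&e\\ \lambda^TG^{-1}&1\end{pmatrix}
\]
on $I\cup\{j\}$. A principal submatrix of this block is positive definite if it omits $j$, and has a positive column if it contains $j$. So $R$ is completely-$\mathcal S$. Take $\mu=0$. Every solution satisfies
\begin{equation}\label{U}
U_t:=\lambda\cdot Z^I_t-Z^j_t=U_0+L^j_t .
\end{equation}

\emph{First solution.} Take a solution from $0$ of the problem without the coordinate $j$. Set $L^j=0$ and $Z^j=\lambda\cdot Z^I\ge0$. This solves \eqref{eq} from $0$, and $U\equiv0$.

\emph{Second solution.} For $u>0$, take any solution from the point with $z^I=ue/2$ and all other coordinates zero. Then $F(Z^I)\ge\lambda\cdot Z^I\ge U\ge u$. We apply It\^o's formula to $\sqrt{F(Z^I)}$.
\begin{itemize}
\item At the point $x$, the drift is $\frac14F^{-7/2}\,(x^TG\Sigma_IGx)\,(\Delta-\frac32)\le0$.
\item The terms in $dL^i$, for $i\in I$, vanish, because $\nabla F(x)\cdot(G^{-1})_{\cdot i}=x_i/F(x)$.
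\item The gradient of $\sqrt F$ is at most $C/\sqrt F\le C/\sqrt U$. So the stochastic integral is a martingale. By \eqref{U}, the term in $dL^j$ is at most $C\,dU/\sqrt U$.
\end{itemize}
Consequently
\[
\E\sqrt{F(Z^I_1)}\le C\sqrt u+C\,\E\sqrt{U_1}.
\]
On the other hand, $\lambda^TG^{-1}=\lambda^T/(|\lambda|^2+\epsilon)>0$, so $\lambda\cdot Z^I-a_j\cdot B$ is non-decreasing. Hence
\[
F(Z_1^I)\ge a_j\cdot B_1-\min_{s\le1}a_j\cdot B_s .
\]
It follows that $\E\sqrt{U_1}\ge c>0$ for all small $u$.

Let $u\to0$ along a subsequence given by Proposition \ref{std}(a). The oscillation inequality provides uniform integrability. The limit is a solution from $0$ with $\E\sqrt{U_1}\ge c$. Since $U_1$ is a function of $Z_1$, the two solutions give different laws to $Z$.
\end{proof}

\end{document}
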